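# Type isomorphism with sums, from Rolle's theorem and unique factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilik proved completeness and decidability results for isomorphism of types built from sums, products and function spaces. His proof rests on three separate theorems, due to Macintyre, Wilkie and Gurevič. We give a short proof of all his results that assumes none of these theorems and reproves each of them. The key step is an elementary proof that Wilkie's normal forms are unique, based on the fact that a derivative has no simple pole.

## 1. The theorem

Let $\mathcal E$ be the set of terms built from $1,x_1,x_2,\dots$ by sums, products and powers. A term $f$ denotes a type $[\![f]\!]$, where $1$ is the unit type and $g^f$ is the function type $f\to g$. Two types are *isomorphic*, written $\cong$, if there are $\lambda$-terms between them that are mutually inverse modulo $\beta\eta$.

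The *high school identities* HSI are the commutative semiring laws without $0$, together with
$$1^x=1,\quad x^1=x,\quad x^{y+z}=x^yx^z,\quad (xy)^z=x^zy^z,\quad (x^y)^z=x^{yz}.$$

An integer polynomial is *positive* if its value is positive whenever its variables are positive reals. The language $\mathcal E^*$ adds a function symbol $t_z$ for each positive polynomial $z$, with the variables of $z$ as arguments. The system $\mathrm{HSI}^*$ adds the axioms
$$t_1=1,\qquad t_{x_i}=x_i,\qquad t_{z+u}=t_z+t_u,\qquad t_{zu}=t_zt_u. \tag{1}$$
Derivations are in ordinary equational logic, so terms may be substituted for variables (see the Appendix).

The axiom set is recursive, since positivity is decidable by Tarski's decision procedure for the real field. That procedure plays no other role here. Ilik also admits $t_z$ when $z$ is positive merely on the positive integers $\mathbb N^+$. Our proofs apply unchanged to this larger system.

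Let $\rho$ assign a positive integer to each variable. For $f\in\mathcal E^*$, the type $[\![f]\!]_\rho$ is obtained by reading each variable and each outermost subterm $t_z(\dots)$ as a type $1+\dots+1$. The number of summands is its value at $\rho$.

Finally, let $\Lambda\subset\mathcal E$ consist of the terms in which the base of every power is a variable or is variable-free. Let $\mathcal L$ consist of the terms in which the base of every power lies in $\Lambda$. This contains the class called $\mathcal L$ in [1], where $\Lambda$ allows only variable-free bases.

**Theorem.**

**(a)** *If $f,g\in\mathcal E^*$ and $\mathrm{HSI}^*\vdash f=g$, then $[\![f]\!]_\rho\cong[\![g]\!]_\rho$ for every $\rho$.*

**(b)** *For $f,g\in\mathcal E$, the following conditions are equivalent and decidable:*

1. *$[\![f]\!]_\rho\cong[\![g]\!]_\rho$ for every $\rho$;*
2. *$f=g$ holds identically on $\mathbb N^+$;*
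3. *$\mathrm{HSI}^*\vdash f=g$.*

*They all follow from $[\![f]\!]\cong[\![g]\!]$. Isomorphism at a single given $\rho$ is also decidable.*

**(c)** *For $f,g\in\mathcal L$, these conditions are also equivalent to $\mathrm{HSI}\vdash f=g$ and to $[\![f]\!]\cong[\![g]\!]$.*

This contains Theorem 6 and Corollaries 1–4 of [1], as well as Theorems 3–5, which are quoted there without proof. Like [1], we do not decide $[\![f]\!]\cong[\![g]\!]$ on all of $\mathcal E$.

## 2. Previous proofs and what is new

Fiore, Di Cosmo and Balat [2] showed that HSI is sound for isomorphism and that no finite set of equations axiomatizes it. Ilik [1] proves (a) by induction on derivations, supplying $\lambda$-terms for each axiom and rule. For (b) and (c) he imports three theorems.

- **Decidability of identities on $\mathbb N^+$.** This is due to Richardson [3] in one variable and Macintyre [4] in general, with another proof by Gurevič [5]. These proofs bound effectively the number of points at which different functions can agree.
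- **Completeness of $\mathrm{HSI}^*$.** Wilkie [6] reduces terms to a normal form and proves its uniqueness through an algebraic independence theorem for real functions, using differential algebra. One also needs to transfer identities from $\mathbb N^+$ to the positive reals.
- **Completeness of HSI on $\mathcal L$.** Gurevič [7], extending Henson and Rubel [8], proved this using Nevanlinna theory.

Alsulami, Jackson and Kinyon [9] recently gave a detailed account of Wilkie's reduction. They observe that his work also yields decidability, and completeness of HSI on some smaller classes. They cite the independence theorem [6, Theorem 4.4] without proof and identify it as the difficult part. My description of [6] follows [1] and [9]. Mayeux and Szumowicz [10] develop the normal forms in one variable.

**What is new is the proof.** It simplifies the known route in three places.

1. Independence is proved on the single curve $x_i=2^{s^i}$, using two short lemmas (§5). One derivative computation gives transcendence, nonvanishing at large integers, and control of poles. No effective zero bounds, derivations in several variables or separate transfer theorem are needed.
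2. Gurevič's theorem follows from the same normal form by collecting factors with equal exponents (§6). No complex analysis is needed.
3. Part (a) follows by counting (§3), with no isomorphisms to construct for the axioms (1).

The normal form and the strategy of using differential algebra are Wilkie's. I present the normal form without his enumeration of pairs, as requested in [1]. The techniques in §5 are classical. Lemma 3 comes from the theory of Hardy fields and of integration in finite terms [11, 12], and Lemma 4 is an elementary relative of Risch's structure theorem [13]. Collecting by exponent reflects Gurevič's description of the functions in $\mathcal L$ [7]. No result of these papers is assumed in the proof of the theorem.

## 3. Finite types

**Lemma 1.** *If $\mathrm{HSI}\vdash f=g$, then $[\![f]\!]\cong[\![g]\!]$. Two variable-free types are isomorphic if and only if they denote sets of the same size.*

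*Proof.* The $\beta\eta$-rules say that types and terms form a cartesian closed category with binary coproducts. The type constructors are functorial, so $\cong$ is a congruence.

The commutative, associative and unit laws follow from the universal properties. The functor $-\times\tau$ is left adjoint to $(-)^\tau$, so the former preserves sums and the latter preserves $1$ and products. The laws for $\sigma^1$, $\sigma^{\tau+\upsilon}$ and $(\sigma^\tau)^\upsilon$ then follow by Yoneda's lemma from $\mathrm{Hom}(X,\sigma^\tau)\cong\mathrm{Hom}(X\times\tau,\sigma)$. This proves the first claim.

HSI reduces any sum, product or power of numerals $1+\dots+1$ to a numeral. Hence every variable-free type is isomorphic to the numeral of its size. Conversely, $\beta\eta$-equal terms denote equal functions between sets, so an isomorphism denotes a bijection. ∎

The size of $[\![f]\!]_\rho$ is the value $f(\rho)$. Therefore, for all $f,g\in\mathcal E^*$,
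$$[\![f]\!]_\rho\cong[\![g]\!]_\rho\iff f(\rho)=g(\rho). \tag{2}$$
Every axiom of $\mathrm{HSI}^*$ is true on $\mathbb N^+$, so **this proves (a)**.

## 4. Normal forms

A *monomial* is a possibly empty product of indeterminates, with coefficient $1$. The irreducible integer polynomials include the prime numbers.

A factor of a positive polynomial has no zero on the positive orthant, so it has constant sign there. Hence every positive polynomial is uniquely a product of positive irreducibles. This factorization is computable: use Kronecker's algorithm, and fix signs by evaluating at $(1,\dots,1)$.

We define indeterminates called *atoms*. Let $A_0=\{x_1,x_2,\dots\}$. Let $A_{j+1}$ consist of $A_j$ and all formal symbols $[q,m]$, called *brackets*, such that

- $q\in\mathbb Z[A_j]$ is positive, irreducible and not itself a bracket;
- $m\ne1$ is a monomial in $A_j$.

Put $A=\bigcup_jA_j$. The *height* of $p\in\mathbb Z[A]$ is the least $j$ with $p\in\mathbb Z[A_j]$. Given positive real values for the variables, give $[q,m]$ the value $q^m$, recursively. All atoms then have positive values.

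For a positive $p\in\mathbb Z[A]$ and a monomial $m$, define $p\uparrow m$ as follows. Put $p\uparrow1=p$. For $m\neq1$, let $p\uparrow m$ be multiplicative in $p$ and given on positive irreducibles by
$$q\uparrow m=[q,m]\quad(q\text{ not a bracket}),\qquad [q,m_0]\uparrow m=[q,m_0m].$$
The value of $p\uparrow m$ is $p^m$. If $m\ne1$, then $p\uparrow m$ is a monomial.

The *normal form* $\mathrm{nf}(f)$ of $f\in\mathcal E$ is a nonempty sum of monomials, defined recursively. The map $\mathrm{nf}$ fixes $1$ and the variables, preserves sums and products, and satisfies
$$\mathrm{nf}(f^g)=\prod_{j=1}^k\bigl(\mathrm{nf}(f)\uparrow m_j\bigr),\qquad\text{where }\mathrm{nf}(g)=m_1+\dots+m_k .$$
Here the monomials $m_j$ may repeat. For example,
$$\mathrm{nf}\bigl((1+x^3)^y\bigr)=[1+x,\,y]\,[1-x+x^2,\,y].$$
The normal form is computable and has the same values as $f$.

## 5. Normal forms are unique

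**Proposition 2.** *Let $F\in\mathbb Z[A]$ be nonzero. Then the value of $F$ at $x_i=2^{s^i}$ $(i\geq1)$ is nonzero for all sufficiently large real $s$.*

We work with germs at $+\infty$ of smooth real functions of $s$. A prime always denotes $d/ds$. A *Hardy field* is a field of such germs that contains $\mathbb R$ and is closed under differentiation. Its nonzero elements are invertible, so each is eventually positive or eventually negative.

**Lemma 3.** *Let $K$ be a Hardy field, and let $\theta$ be a germ satisfying one of the following:*

- *(A) $\theta'\in K$ and $\theta\notin K$;*
- *(M) $\theta>0$, $\theta'/\theta\in K$, and $\theta^n\notin K$ for all integers $n\ge1$.*

*Then:*

1. *$P(\theta)$ is eventually nonzero for every nonzero $P\in K[T]$. Hence $\theta$ is transcendental over $K$, and $K(\theta)$ is a Hardy field.*
2. *If $\deg P\ge1$, and $P(0)\ne0$ in case (M), then $P(\theta)$ does not divide $P(\theta)'$ in $K[\theta]$.*

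*Proof.* Both claims are unaffected by multiplying $P$ by a nonzero element of $K$. In case (M), claim 1 is also unaffected by removing a factor $T$. Claim 1 is clear in degree $0$. So let $P=\sum_{i\le n}c_iT^i$ be monic of degree $n\ge1$, with $c_0\ne0$ in case (M).

In case (A), we have $P(\theta)'=Q(\theta)$, where
$$Q=\sum_{i<n}\bigl(c_i'+(i+1)c_{i+1}\theta'\bigr)T^i.$$
The coefficient of $T^{n-1}$ is $(c_{n-1}+n\theta)'$. It is nonzero because $\theta\notin K$.

In case (M), put $h=\theta'/\theta$. Then $(\theta^{-n}P(\theta))'=\theta^{-n}Q(\theta)$, where
$$Q=\sum_{i<n}\bigl(c_i'+(i-n)hc_i\bigr)T^i.$$
The constant coefficient is $\theta^n(c_0\theta^{-n})'$. It is nonzero because $c_0\neq 0$ and $\theta^n\notin K$.

In both cases $Q\ne0$ and $\deg Q<n$. If $P(\theta)$ had arbitrarily large zeros, then so would $Q(\theta)$, by Rolle's theorem. Induction on the degree proves claim 1.

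Finally, $P(\theta)'$ equals $Q(\theta)$ in case (A) and $Q(\theta)+nhP(\theta)$ in case (M). Division by $P(\theta)$ leaves the nonzero remainder $Q(\theta)$, which proves claim 2. ∎

A *tower* is a ring $B$ of germs, with fraction field $K$ and a finite subset $S\subset B$, built as follows. Start with $B=\mathbb R[s]$ and $S=\emptyset$, and perform finitely many steps of two kinds.

- **Log step.** Take an irreducible, eventually positive $P\in B$ with $\log P\notin K$. Adjoin $\log P$ to $B$, and put $P$ in $S$.
- **Exp step.** Take a positive germ $a$ with $\log a\in B$ and $a^n\notin K$ for all $n\ge1$. Adjoin $a$ to $B$, and put $a$ in $S$.

The generator $s$ and the logarithms are of kind (A), and the other generators are of kind (M). By Lemma 3, $K$ is a Hardy field and $B$ is a polynomial ring over $\mathbb R$ in its generators. The members of $S$ are irreducible in $B$. The ring $B[S^{-1}]$ is closed under differentiation, by induction on the steps, since $(\log P)'=P'/P$ and $a'=a(\log a)'$.

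**Lemma 4.** *In a tower, suppose that $u>0$ and that both $u$ and $\log u$ lie in $K$. Then $u$ is a positive constant times a product of integer powers of members of $S$.*

*Proof.* Let $P\in B$ be irreducible and not a constant multiple of a member of $S$. For $v\in K$, let $\operatorname{ord}v$ be the exponent of $P$ in $v$, with $\operatorname{ord}0=\infty$. By unique factorization it suffices to show that $\operatorname{ord}u=0$.

The ring $O=\{v:\operatorname{ord}v\ge0\}$ contains $B[S^{-1}]$. By the quotient rule it is closed under differentiation.

Next, $\operatorname{ord}P'=0$. To see this, let $\theta$ be the last generator occurring in $P$, and let $B_0$ be the $\mathbb R$-algebra generated by the earlier generators. Write $P'=R/b$ with $R\in B_0[\theta]$ and $0\ne b\in B_0$. Then $P\nmid b$, since $b$ does not involve $\theta$. If $\theta$ is of kind (M), then $\theta\in S$, so $\theta\nmid P$. Thus Lemma 3(2) applies over the fraction field of $B_0$ and gives $P\nmid R$.

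Now write any nonzero $v\in K$ as $P^kw$ with $\operatorname{ord}w=0$. Then
$$\frac{v'}{v}=k\,\frac{P'}{P}+\frac{w'}{w},\qquad \frac{w'}{w}\in O.$$
If $k\ne0$, this gives $\operatorname{ord}(v'/v)=-1$, so $\operatorname{ord}v'=k-1\ne-1$. If $k=0$, then $\operatorname{ord}v'\ge0$. So no derivative of an element of $K$ has order $-1$.

If $\operatorname{ord}u\ne0$, the same formula shows that $(\log u)'=u'/u$ has order $-1$, a contradiction. ∎

*Proof of Proposition 2.* Choose a finite list $a_1,a_2,\dots$ of distinct atoms that includes those of $F$. Arrange that it consists of variables $x_1,\dots,x_\ell$ followed by brackets, with each $[q,m]$ preceded by all atoms of $q$ and $m$. Substituting $x_i=2^{s^i}$ makes each atom a positive germ.

We adjoin the atoms to a tower one at a time by exp steps, inserting log steps as needed. After $k$ atoms we shall have
$$B=C[a_1,\dots,a_k],\qquad C=\mathbb R[s,\log P_1,\dots,\log P_r],\qquad S=\{a_1,\dots,a_k,P_1,\dots,P_r\},$$
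with $\log q\in C$ for every bracket $[q,m]$ adjoined so far. Note that $\log x_i=s^i\log2\in C$. The generators of a tower are algebraically independent, so we may identify formal polynomials in $a_1,\dots,a_k$ with their germs.

Let $a=a_{k+1}$ be the next atom.

*Case 1: $a=x_{k+1}$.* No log steps have been made. If $a^n\in K$ for some $n\geq1$, then Lemma 4, after taking logarithms, makes $s^{k+1}$ a real linear combination of $1,s,\dots,s^k$. This is impossible, so we may adjoin $a$.

*Case 2: $a=[q,m]$.* First we arrange that $\log q\in C$. Factor $q$ in $\mathbb R[a_1,\dots,a_k]$ as a positive constant times eventually positive irreducibles. Consider these factors $P$ in turn. If $P$ is not a constant multiple of a member of $S$, then $\log P\notin K$ by Lemma 4, and we adjoin $\log P$ by a log step.

Now every factor of $q$ is a constant multiple of a member of $S$. No bracket divides $q$, since $q$ is positive, irreducible over $\mathbb Z$ and not a bracket. Every member of $S$ other than a bracket has its logarithm in $C$. Hence $\log q\in C$, and $\log a=m\log q\in B$.

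Suppose that $a^n\in K$ for some $n\ge1$. Lemma 4 gives a real $c$ and integers $\alpha_i,\beta_j$ with
$$n\,m\log q=c+\sum_{j\le r}\beta_j\log P_j+\sum_{i\le k}\alpha_i\log a_i .$$
Read this as an equation between polynomials in $a_1,\dots,a_k$ over $C$. A bracket $a_i=[q_i,m_i]$ contributes $(\alpha_i\log q_i)\,m_i$, and every other term on the right lies in $C$. Comparing coefficients of the monomial $m\ne1$ and exponentiating gives
$$q^n=\prod_{i:\ a_i=[q_i,m]}q_i^{\alpha_i}.$$
Each $q_i$ here differs from $q$, because $a$ is a new atom. Since $q$ and the $q_i$ are positive irreducibles, this contradicts unique factorization in $\mathbb Z[a_1,\dots,a_k]$. So we may adjoin $a$.

When the list is exhausted, $F$ is a nonzero polynomial in the generators of a tower. It is therefore a nonzero element of a Hardy field, and so it is eventually nonzero. ∎

The point $x_i=2^{s^i}$ has positive integer coordinates whenever $s\in\mathbb N^+$. Applying Proposition 2 to $\mathrm{nf}(f)-\mathrm{nf}(g)$ gives, for $f,g\in\mathcal E$,
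$$f=g\text{ holds identically on }\mathbb N^+\iff \mathrm{nf}(f)=\mathrm{nf}(g). \tag{3}$$

## 6. From normal forms to derivations

Suppose that terms $\langle p\rangle$ have been assigned to polynomials $p$. Suppose also that a system containing HSI proves
$$\begin{gathered}\langle1\rangle=1,\qquad\langle x_i\rangle=x_i,\qquad\langle p+r\rangle=\langle p\rangle+\langle r\rangle,\\ \langle pr\rangle=\langle p\rangle\langle r\rangle,\qquad\langle p\uparrow m\rangle=\langle p\rangle^{\langle m\rangle}\end{gathered} \tag{4}$$
in every instance met while computing $\mathrm{nf}(f)$. Then it proves $f=\langle\mathrm{nf}(f)\rangle$, by induction on $f$. The only step that is not immediate is that of a power $u^v$ with $\mathrm{nf}(v)=\sum_j m_j$, where
$$u^v=\langle\mathrm{nf}(u)\rangle^{\sum_j\langle m_j\rangle}=\prod_j\langle\mathrm{nf}(u)\rangle^{\langle m_j\rangle}=\langle\mathrm{nf}(u^v)\rangle .$$
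So each of the next two lemmas requires only a suitable assignment $\langle\cdot\rangle$.

**Lemma 5.** *If $f,g\in\mathcal E$ and $\mathrm{nf}(f)=\mathrm{nf}(g)$, then $\mathrm{HSI}^*\vdash f=g$.*

*Proof.* Name the atoms by distinct variables, so that each positive $p\in\mathbb Z[A]$ has a symbol $t_p$. Define $\langle p\rangle$ by recursion on height: apply $t_p$, putting $x_i$ in the argument place of the atom $x_i$, and $\langle q\rangle^{\langle m\rangle}$ in that of $[q,m]$.

The first four equations of (4) are substitution instances of (1), and so is $\langle[q,m]\rangle=\langle q\rangle^{\langle m\rangle}$.

For $m=1$, the fifth equation follows from $x^1=x$. For $m\ne1$, the laws $1^z=1$ and $(xy)^z=x^zy^z$ reduce it to irreducible $p$. If $p$ is not a bracket, it is the equation just noted. If $p$ is a bracket, it follows from $(x^y)^z=x^{yz}$. ∎

**Lemma 6.** *If $f,g\in\mathcal L$ and $\mathrm{nf}(f)=\mathrm{nf}(g)$, then $\mathrm{HSI}\vdash f=g$.*

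*Proof.* We avoid negative coefficients by multiplying together the bases that share an exponent.

Call an atom *pure* if it is a variable, or is $[q,m]$ with $q$ a prime number or a variable and $m$ a product of pure atoms. A *pure polynomial* is a nonempty sum of monomials in pure atoms. The normal form of a variable-free term is a positive integer. It follows by induction that every term of $\Lambda$ has a pure normal form.

Inductively, call a monomial *tame* if it has the form
$$\mu=v\,(b_1\uparrow m_1)\cdots(b_k\uparrow m_k),\qquad k\ge0,$$
where $v$ is a monomial in the variables, each $m_j\ne1$ is a tame monomial, and each $b_j$ is a pure polynomial divisible by no bracket.

The conditions on $b_j$ are preserved by products. Merging factors, we may therefore assume that the $m_j$ are distinct and that each $b_j\ne1$. The expression is then unique up to order, because $b_j$ is the product, with multiplicity, of the $q$ for which $[q,m_j]$ occurs in $\mu$. In particular, $b_j$ and $m_j$ have smaller height than $\mu$.

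A *tame polynomial* is a nonempty sum of tame monomials. Tame polynomials are closed under sums and products. They include the pure polynomials, since a pure bracket $[q,m]$ equals $q\uparrow m$. Assign them terms of $\mathcal E$ by recursion on height:
$$\langle\mu\rangle=v\,\langle b_1\rangle^{\langle m_1\rangle}\cdots\langle b_k\rangle^{\langle m_k\rangle},\qquad\Bigl\langle\sum_i\mu_i\Bigr\rangle=\sum_i\langle\mu_i\rangle .$$

The first three equations of (4) are immediate in HSI. The fourth follows by induction on height. Distributivity reduces it to monomials, and there factors with the same exponent combine by
$$\langle b\rangle^{\langle m\rangle}\langle c\rangle^{\langle m\rangle}=(\langle b\rangle\langle c\rangle)^{\langle m\rangle}=\langle bc\rangle^{\langle m\rangle}.$$

Now let $p$ be pure and let $m$ be a tame monomial. We claim that $p\uparrow m$ is tame and that HSI proves the fifth equation. This is clear for $m=1$. Otherwise, write $p$ as a product of pure brackets and a pure polynomial $b$ divisible by no bracket. It suffices to treat each factor.

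- For $b$, the claim holds by definition, or by $1^z=1$ if $b=1$.
- For a pure bracket $[q,m_0]$, the monomial $[q,m_0]\uparrow m=q\uparrow(m_0m)$ is tame, and the equation follows from $(x^y)^z=x^{yz}$.

In a term of $\mathcal L$, every base has a pure normal form. By induction, every subterm has a tame normal form, and only the instances of (4) just proved are needed. ∎

## 7. Proof of the theorem

Part (a) was proved in §3.

For (b), conditions 1 and 2 are equivalent by (2), and condition 3 implies condition 1 by (a). Condition 2 implies condition 3 by (3) and Lemma 5. The conditions are decided by computing and comparing normal forms. At a single $\rho$, compare $f(\rho)$ with $g(\rho)$. An isomorphism $[\![f]\!]\cong[\![g]\!]$ gives condition 1 by substituting types for the type variables.

For (c), condition 2 implies $\mathrm{HSI}\vdash f=g$ by (3) and Lemma 6. This implies $[\![f]\!]\cong[\![g]\!]$ by Lemma 1, which implies condition 1. ∎

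## Appendix: the reading of $\mathrm{HSI}^*$

Ilik quotes completeness from Wilkie, whose $t_z$ are function symbols, and we have followed that convention. The wording of [1] instead calls them constants and restricts the HSI axioms to terms of $\mathcal E$. Part (a) covers this narrower system too. Completeness, however, fails for it, so our convention loses nothing.

To see this, glue the free HSI-algebra on the $x_i$ to the semiring of all polynomials $z$ that index a symbol $t_z$. The gluing is along their common subsemiring of nonzero polynomials with natural coefficients. Define the operations arbitrarily on pairs where they are not yet defined.

Under $x_i\mapsto x_i$ and $t_z\mapsto z$, every axiom of the narrower system is true, and its equality and congruence rules preserve truth. Each term of $\mathcal E$ evaluates to its HSI-class. So the narrower system proves no more equations of $\mathcal E$ than HSI does. But HSI is incomplete both for $\mathbb N^+$ [6] and for isomorphism [2].
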